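\documentclass[conference,a4paper,10pt]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}{Example}

\newcommand{\bz}{{\mathbb Z}}
\newcommand{\ff}{{\mathbb F}}
\newcommand{\su}{{\sf u}}
\newcommand{\w}{\overline{w}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\be}{{\mathbf e}}
\newcommand{\supp}{{\rm supp}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\Nm}{{\rm Nm}}

\begin{document}
\sloppy

\title{Trace and Norm Lifts: A Short Route to Optimal Constant-Weight Codes and Related Families}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chee, Gao, Kiah, Ling, Zhang and Zhang showed that constant-composition codes, nonbinary constant-weight codes and multiply constant-weight codes attain certain Johnson-type bounds for all large lengths in suitable congruence classes. We give a short direct proof of their results. It does not use the decomposition theorems of Lamken--Wilson and Hartmann. Nor does it use Wilson's existence theorem for block designs of index one, which it recovers as the binary case.
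\end{abstract}

\section{Introduction}

A binary code of length $n$, weight $w$ and distance $2w-2$ has at most $n(n-1)/(w(w-1))$ words, and the codes of this size are the block designs of index one. Wilson's theory from the 1970s \cite{W12,Wcyc,W3} shows that, for fixed $w$, they exist for every large $n$ that passes the obvious divisibility tests.

That theory has since grown in two directions. In design theory, Lamken and Wilson \cite{LW} built on it to decompose edge-colored complete digraphs, and Hartmann \cite{H} showed that the decompositions can be made \emph{superpure}, so that no two parts share three vertices. In coding theory, Chee \emph{et al.} \cite{C} applied these theorems to three generalizations of binary constant-weight codes and obtained five exact formulas for the size of an optimal code. Their proof thus rests on three layers of general theory. A recent extension of one of the formulas \cite{WLS} rests instead on Keevash's theorem on labelled complexes \cite{K}.

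This raises the question of whether the formulas can be reached directly. We show that they can. They appear below as Propositions~\ref{p:ccc1}--\ref{p:mcwc}, and all follow from Theorem~\ref{main}, which we prove in full. Apart from Euler tours and basic algebra, we quote only K\H{o}nig's edge-coloring theorem, the infinitude of primes congruent to $1$, and the existence of large transversal designs. Three things keep the proof short.
\begin{enumerate}[(i)]
\item One finite field supplies the basic examples, through its trace and its norm. Superpurity excludes only a vanishing proportion of the choices made there, so it needs no theory of its own.
\item Two short lemmas lead from one example to its whole residue class. They replace the existence theory of pairwise balanced designs.
\item Colors that do not determine the size of the code need only be covered \emph{at most} once. Hence there are no auxiliary digraphs, and no invariants of digraph families to compute.
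\end{enumerate}

The overall plan is Wilson's, and its colored form is due to Lamken and Wilson. In particular, Lemma~\ref{trace} is a version of Wilson's linear lifting \cite{W3}, and Lemma~\ref{norm} is a version of his cyclotomic method \cite{Wcyc}. Lemma~\ref{signed} follows the work on integral designs in \cite{GJ,Wint,LW}. Lemmas~\ref{modulus} and~\ref{period} do the job of the eventual periodicity theorem of \cite{W12}, using its standard constructions. The coloring of arcs, and Lemma~\ref{dist}, come from \cite{C}. Our contribution is the shorter argument.

\section{Preliminary}

We write $[n]=\{1,\ldots,n\}$. The \emph{support} $\supp(\su)$ of $\su\in\bz_q^X$ is the set of its nonzero positions, and the size of the support is its \emph{weight}. Its \emph{composition} is $[w_1,\ldots,w_{q-1}]$, where the symbol $i$ occurs $w_i$ times. A code has \emph{distance $d$} if any two codewords differ in at least $d$ positions.

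For a graph $G$, we obtain $G[t]$ by replacing each vertex by $t$ independent vertices and each edge by a complete bipartite graph. Thus $K_k[t]$ has $k$ parts of size $t$, and $G[s][t]=G[st]$. The three quoted results are as follows.
\begin{enumerate}[(F1)]
\item The edges of a bipartite multigraph of maximum degree at most $\lambda$ can be partitioned into $\lambda$ matchings \cite{Ko}.
\item For each $\ell\ge1$ there are infinitely many primes $p\equiv1\pmod\ell$.
\item For each $k\ge2$ there is $t_k$ such that $K_k[t]$ decomposes into copies of $K_k$ for all $t\ge t_k$ \cite{CES}. We take $t_k\ge2k$.
\end{enumerate}

\subsection{Constant-Weight Codes and Constant-Composition Codes}

Fix $q,w\ge2$ and $d\in\{2w-2,2w-3\}$. The largest size of a code in $\bz_q^{[n]}$ of distance $d$ is denoted by $A_q(n,d,w)$ if all codewords have weight $w$, and by $A_q(n,d,\w)$ if all have a fixed composition $\w$ of weight $w$. In the latter case we assume $w_1\ge\cdots\ge w_{q-1}>0$, and put $w_2=0$ if $q=2$.

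An \emph{arc} is a triple $(x,y,c)$ consisting of distinct positions $x,y$ and a \emph{color} $c$. For distinct $x,y\in\supp(\su)$, the vector $\su$ \emph{covers} the arc $(x,y,c_\su(x,y))$, where
\[
c_\su(x,y)=\begin{cases}\su_x,&\text{if }d=2w-2,\\(\su_x,\su_y),&\text{if }d=2w-3.\end{cases}
\]
The set of colors is $[q-1]$ or $[q-1]^2$ accordingly.

\begin{lemma}\label{dist}
A code of weight $w$ and distance $d$ covers no arc twice. Conversely, if vectors of weight $w$ cover no arc twice and their supports pairwise share at most two points, then they form a code of distance $d$.
\end{lemma}

\begin{proof}
Suppose two supports share $s$ points and the vectors agree on $s'$ of these. The distance is $2w-s-s'$. For $d=2w-2$ there is a common arc exactly when $s\ge2$ and $s'\ge1$, and for $d=2w-3$ exactly when $s'\ge2$. Both claims follow.
\end{proof}

A vector of composition $\w$ covers $w_i(w-1)$ arcs of color $i$, or else $w_i(w_i-1)$ arcs of color $(i,i)$ and $w_iw_j$ of color $(i,j)$ for $i\ne j$. The largest of these numbers is
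\[
\rho=\begin{cases}
w_1(w-1),&\text{if }d=2w-2,\\
w_1(w_1-1),&\text{if }d=2w-3,\ w_1>w_2,\\
w_1^2,&\text{if }d=2w-3,\ w_1=w_2.
\end{cases}
\]
Counting the arcs of one most frequent color, or of all colors, gives the Johnson-type bounds in unrounded form:
\begin{align}
A_q(n,d,\w)&\le\frac{n(n-1)}{\rho},\label{ccc}\\
A_q(n,d,w)&\le\frac{(q-1)^{2w-d-1}\,n(n-1)}{w(w-1)}.\label{cwc}
\end{align}

Besides \cite{C}, the closest results for fixed weight and large length are the following.
\begin{enumerate}[(i)]
\item Both functions are determined for distance $2w-1$ \cite{CDLL}.
\item Both are known up to a factor $1+o(1)$ for every odd distance \cite{LS}.
\item For every odd distance, constant-weight codes attain the Johnson-type bound under the necessary divisibility conditions \cite{WLS}.
\end{enumerate}

\subsection{Multiply Constant-Weight Codes}

Let $M(m,n,d,w)$ be the largest size of a code of distance $d$ whose codewords are binary $m\times n$ arrays with every row of weight $w$. Distance $2mw-2$ means that two arrays have at most one $1$ in common. If $m\ge2$, the arrays with a $1$ in a given cell of the first row therefore have disjoint supports in the second row. Counting the ones in the first row gives
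\begin{equation}\label{mcwc}
M(m,n,2mw-2,w)\le\frac nw\left\lfloor\frac nw\right\rfloor.
\end{equation}

\subsection{Designs of Words on Graphs}

Let $W$ be either $\{\w\}$ or the set of all compositions of weight $w$. A \emph{word} is a vector whose composition lies in $W$. Let $\lambda_c$ be the number of words on $[w]$ that cover $(1,2,c)$, and let $\lambda_0=\max_c\lambda_c$. A color $c$, and any arc of that color, is \emph{tight} if $\lambda_c=\lambda_0$. By symmetry, if $W=\{\w\}$ the tight colors are those that occur on $\rho$ arcs of a word. In the other case all colors are tight.

\begin{example}
Let $\w=[3,2,2]$. For $d=12$, only the color $1$ is tight. For $d=11$, the tight colors are $(1,1)$, $(1,2)$, $(2,1)$, $(1,3)$ and $(3,1)$.
\end{example}

A \emph{design of index $\lambda$} on a graph $G$ is a multiset of words, called its \emph{members}, whose supports are cliques of $G$ and which has the following property. Every arc $(x,y,c)$ with $x,y$ adjacent is covered at most $\lambda$ times, and exactly $\lambda$ times if it is tight. For instance, for $k\ge w$ the set of all words on $[k]$ is a design of index $\binom{k-2}{w-2}\lambda_0$ on $K_k$. We call it the \emph{complete design}.

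A design is \emph{superpure} if the supports of any two members share at most two points. A graph is \emph{good} if it has a superpure design of index one. If $K_n$ is good, then its design is a code of distance $d$ by Lemma~\ref{dist}. Counting tight arcs shows that this code attains \eqref{ccc} or \eqref{cwc}, according to the choice of $W$.

Consider integer vectors indexed by the tight colors. Let $\one$ be the all-one vector and let $\be_c$ be the unit vector at $c$, with $\be_c=0$ if $c$ is not tight. The \emph{type} of an ordered pair $(x,y)$ in a word $\su$ is
\[
\theta_\su(x,y)=(\be_{c_\su(x,y)},\be_{c_\su(y,x)}).
\]
The \emph{degree vector} of $x\in\supp(\su)$ is $\tau(x,\su)=\sum_y\theta_\su(x,y)$. It lists the outdegrees and the indegrees of $x$ in the tight colors. The \emph{edge vector} $\mu(\su)$ lists the number of arcs of each tight color that $\su$ covers. We call $n$ \emph{admissible} if
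\begin{enumerate}[(A1)]
\item $(n-1)(\one,\one)$ is an integer combination of degree vectors of words, and
\item $n(n-1)\one$ is an integer combination of edge vectors of words.
\end{enumerate}

\begin{theorem}\label{main}
The graph $K_n$ is good for every sufficiently large admissible $n$.
\end{theorem}

Section~\ref{sec:proof} proves Theorem~\ref{main}. Sections~\ref{sec:ccc}--\ref{sec:mcwc} then apply it to each family of codes.

\section{Asymptotic Existence of Superpure Designs}\label{sec:proof}

\subsection{Elementary Constructions}

We use three rules.
\begin{enumerate}[(G1)]
\item \emph{An edge-disjoint union of good graphs is good.} Indeed, words from different pieces share at most one point.
\item \emph{If $G$ is good and $t\ge t_w$, then $G[t]$ is good.} Decompose the $K_w[t]$ above each member into copies of $K_w$, and put the symbols of the member on each copy. Two copies share at most one point if they come from the same member, and at most two otherwise.
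\item \emph{If $K_k[N]$ and $K_{k+1}[N]$ are good, $t\ge t_{k+1}$ and $s\le t$, then the complete multipartite graph with $k$ parts of size $Nt$ and one of size $Ns$ is good.} Decompose $K_{k+1}[t]$ into copies of $K_{k+1}$, delete $t-s$ vertices from one part, replace each remaining vertex by $N$ vertices, and apply (G1).
\end{enumerate}

\noindent{\bf Layers}. Take a design of index $\lambda$ and an edge $xy$. Each member through $x$ and $y$ covers one arc $(x,y,c)$ and one arc $(y,x,c')$. Regard the member as an edge joining these two arcs. This gives a bipartite multigraph of maximum degree $\lambda$, in which the tight arcs have degree exactly $\lambda$. By (F1), the members through $x$ and $y$ split into $\lambda$ \emph{layers at $xy$}. Each layer covers every arc between $x$ and $y$ at most once, and every tight one exactly once.

\subsection{The Trace Lift and the Norm Lift}

Let $p$ be a prime and $F$ the field with $f=p^e$ elements. Let $\Tr$ and $\Nm$ be the trace and the norm from $F$ to $\ff_p$. Only $e$ grows, and implied constants do not depend on it.

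\begin{lemma}\label{trace}
If $G$ has a design of index $p\nu$, then $G[p^e]$ has a superpure design of index $\nu$ for all large $e$.
\end{lemma}

\begin{proof}
Let $G$ have vertex set $[k]$. Choose distinct $b_1,\ldots,b_k\in F$ in turn so that, for each $y$, the elements $1/(b_y-b_x)$ with $x<y$ are linearly independent over $\ff_p$. This is possible for large $f$, since there are fewer than $p^k$ nontrivial relations and each excludes fewer than $k$ values of $b_y$.

Identify the vertices of $G[f]$ above $x$ with the points $(b_x,a)$ of the plane $F^2$. The \emph{class} of an edge is the trace of its slope. Let $\Gamma$ be the group of maps
\[
(b,a)\mapsto(b,\,a+hb+g),\qquad g,h\in F,\ \Tr(h)=0.
\]
Such a map adds $h$ to every slope. So $\Gamma$ is sharply transitive on the edges of a given class above a given edge of $G$.

At each edge of $G$, label the $p\nu$ layers with elements of $\ff_p$, using each label $\nu$ times. A \emph{lift} of a member $\su$ moves each nonzero symbol $\su_x$ to a point $(b_x,a_x)$. We require that, for all distinct $x,y\in\supp(\su)$, the class of the edge above $xy$ is the label of the layer of $\su$ at $xy$. If we choose the $a_y$ in increasing order of $y$, then each must satisfy a system of independent $\ff_p$-linear equations, by the choice of the $b_y$. Hence $\su$ has $p^{-\binom w2}f^w$ lifts.

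Pick one lift of each member and take all its images under $\Gamma$. An edge of class $\gamma$ above $xy$ lies in exactly one image for each member of the $\nu$ layers labelled $\gamma$ at $xy$, and in no other image. So the images form a design of index $\nu$.

By sharp transitivity, two images of the same lift share at most one point. Suppose that images of the lifts of two different members share three points, lying above $x<y<z$. Then the two lifts give the same value to the $\Gamma$-invariant
\[
I_{xyz}=\frac{a_z-a_x}{b_z-b_x}-\frac{a_y-a_x}{b_y-b_x}.
\]
This value and the other coordinates determine $a_z$, so at most $f^{w-1}$ lifts of a member have a prescribed value of $I_{xyz}$. Now pick the lifts one at a time, avoiding all values taken by earlier lifts. Only $O(f^{w-1})$ lifts are forbidden at each step, so this succeeds for large $f$ and the design is superpure.
\end{proof}

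\begin{lemma}\label{norm}
If $p\equiv1\pmod{w(w-1)\lambda_0}$, then $K_{p^e}$ is good for all large odd $e$.
\end{lemma}

\begin{proof}
Repeat the complete design on $K_w$ until its index is $(p-1)/(w(w-1))$. Over all edges it has $(p-1)/2$ layers. Label them with distinct elements of $\ff_p^*$, one from each pair $\{\gamma,-\gamma\}$.

The \emph{class} of an ordered pair $(a,a')$ of distinct elements of $F$ is $\Nm(a-a')$. As $e$ is odd, reversing a pair negates its class. The group $\Gamma$ of maps $a\mapsto ha+g$ with $\Nm(h)=1$ is sharply transitive on the pairs of each class. A \emph{lift} of a member $\su$ moves each symbol $\su_x$ to a point $a_x\in F$. We require that, for $x<y$, the class of $(a_x,a_y)$ is the label $\gamma_{xy}$ of the layer of $\su$ at $xy$.

By orthogonality, the number of lifts of $\su$ is
\[
(p-1)^{-\binom w2}\sum_{(\chi_{xy})}\ \sum_{a\in F^w}\ \prod_{x<y}\chi_{xy}\!\left(\frac{\Nm(a_x-a_y)}{\gamma_{xy}}\right),
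\]
where each $\chi_{xy}$ runs over the characters of $\ff_p^*$, extended by $\chi_{xy}(0)=0$. If all $\chi_{xy}$ are trivial, the inner sum is $f^w-O(f^{w-1})$.

Otherwise some $\psi=\chi_{xy}\circ\Nm$ is nontrivial, because the norm is onto. The rows of the matrix $(\psi(a-a'))_{a,a'\in F}$ have squared length $f-1$. Distinct rows $a,a''$ have inner product $-1$, since $(a-a')/(a''-a')$ takes every value except $1$ once as $a'$ runs over $F\setminus\{a''\}$. So the matrix has operator norm at most $\sqrt f$. With all coordinates but $a_x,a_y$ fixed, the sum over $a_x,a_y$ is the bilinear form of this matrix on two vectors with entries of modulus at most one. It is therefore at most $f^{3/2}$ in modulus, and the inner sum is $O(f^{w-1/2})$. Hence $\su$ has $((p-1)^{-\binom w2}+o(1))f^w$ lifts.

Pick one lift of each member and take all its images under $\Gamma$. Each edge of $K_f$ has exactly one orientation whose class is a label. This label belongs to one layer, at one edge $xy$ with $x<y$. The oriented edge lies in exactly one image for each member of that layer, always as the image of $(a_x,a_y)$, and it lies in no other image. So the images form a design of index one.

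Moreover, two images that share an edge have its ends in the same positions $x,y$. The last paragraph of the proof of Lemma~\ref{trace} therefore applies, with the invariant $I_{xyz}=(a_z-a_x)/(a_y-a_x)$, and makes the design superpure.
\end{proof}

\subsection{Integer Solutions}

\begin{lemma}\label{signed}
If $n\ge w+2$ is admissible, then some integer combination of words on $[n]$ covers every tight arc exactly once.
\end{lemma}

\begin{proof}
We work in the free abelian group on the tight arcs, modulo the relations that the tight arcs of each word sum to zero. We must show that the sum of all tight arcs is zero.

Let $\Theta$ be the group generated by all types. For $\theta=(\sigma,\sigma')\in\Theta$, put $\bar\theta=(\sigma',\sigma)$ and
\[
[x,y;\theta]=\sum_{c\text{ tight}}\big(\sigma_c\cdot(x,y,c)+\sigma'_c\cdot(y,x,c)\big).
\]
Then $[x,y;\theta]=[y,x;\bar\theta]$. Summing the types of $(x,y)$ over a layer of the complete design shows that $J=(\one,\one)$ lies in $\Theta$. The sum of all tight arcs is $\sum_{x<y}[x,y;J]$.

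Let $x,x',y,y'$ be distinct. Take a word in which $(x,y)$ has a given type $\theta$ and whose support avoids $x'$ and $y'$. Three more words arise by moving the symbol at $x$ to $x'$, the symbol at $y$ to $y'$, or both. In the alternating sum of the four relations, all other pairs cancel, leaving
\[
[x,y;\theta]-[x',y;\theta]=[x,y';\theta]-[x',y';\theta].
\]
By linearity this holds for all $\theta\in\Theta$. So $P_x(\theta)=[x,y;\theta]-[1,y;\theta]$ does not depend on $y\notin\{1,x\}$. The same identity then gives $[x,y;\theta]-[x',y;\theta]=P_x(\theta)-P_{x'}(\theta)$ for all $y\notin\{x,x'\}$. Consequently, $[x,y;\theta]-P_x(\theta)-P_y(\bar\theta)$ is unchanged when either $x$ or $y$ is moved, and so depends only on $\theta$. Thus
\begin{equation}\label{split}
[x,y;\theta]=P_x(\theta)+P_y(\bar\theta)+E(\theta),
\end{equation}
where $P_x$ and $E$ are additive on $\Theta$, and $E(\bar\theta)=E(\theta)$. The sum of all tight arcs is therefore
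\begin{equation}\label{total}
\textstyle\sum_xP_x\big((n-1)J\big)+E\big(\binom n2J\big).
\end{equation}

Let $x\ne1$. Any degree vector can be written as $\tau(x,\su)$ for a word $\su$ whose support avoids the point $1$. Moving the symbol at $x$ to $1$ and subtracting the two relations gives $P_x(\tau(x,\su))=0$. Also $P_1=0$. So every $P_x$ vanishes on all degree vectors, and the first term of \eqref{total} is zero by (A1). By \eqref{split}, the relation of a word $\su$ now reads
\begin{equation}\label{wordE}
\textstyle\sum_{\{x,y\}\subseteq\supp(\su)}E(\theta_\su(x,y))=0,
\end{equation}
where each pair may be taken in either order.

By (A2), there is a list of words with signs whose signed edge vectors add up to $n(n-1)\one$. Form a multigraph on the colors, with loops allowed. Each pair $\{x,y\}$ in each listed word $\su$ contributes an edge joining $c_\su(x,y)$ and $c_\su(y,x)$. Tight colors have even degree, since $n(n-1)$ is even. Join the vertices of odd degree to a new vertex and follow Euler tours. This orients the edges so that indegree equals outdegree at every tight color.

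Order each pair as $(x,y)$ so that $c_\su(x,y)$ is the tail of its edge if $\su$ has positive sign, and the head otherwise. The signed sum $(\sigma,\sigma')$ of the types of these ordered pairs satisfies $\sigma+\sigma'=n(n-1)\one$ and $\sigma-\sigma'=0$. Hence it equals $\binom n2J$. By \eqref{wordE}, the second term of \eqref{total} is zero as well.
\end{proof}

\subsection{From One Example to a Residue Class}

\begin{lemma}\label{modulus}
There is $N\ge1$ such that $K_{N+1}$ is good and $K_k[N]$ is good for all $k\ge w$.
\end{lemma}

\begin{proof}
Let $L=w(t_{w+1}+2)$. For $w\le k\le L$, take two copies of the complete design on $K_k$, and remove the prime factors of the index one at a time by Lemma~\ref{trace}. This gives $N_k$ such that $K_k[N_k]$ is good. Choose a prime $p$ that is $1$ modulo $w(w-1)\lambda_0\prod_kN_k$, and put $N=p^e-1$ with $e$ large and odd. Then $K_{N+1}$ is good by Lemma~\ref{norm}, and $K_k[N]$ is good for $w\le k\le L$ by (G2).

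For $k>L$ we use induction. Write $k=wt+s$ with $w\le s<2w$, so that $s\le t_{w+1}\le t<k$. Then $K_k[N]$ is the edge-disjoint union of $w$ copies of $K_t[N]$, one copy of $K_s[N]$, and a complete multipartite graph that is good by (G3).
\end{proof}

We fix this $N$ from now on.

\begin{lemma}\label{period}
If $K_v$ is good and $v>t_w$, then $K_n$ is good for all large $n\equiv v\pmod N$.
\end{lemma}

\begin{proof}
Call $\ell$ \emph{attachable} if $K_{\ell+v}$ minus the edges of one $K_v$ is good. In that case $K_{\ell+v}$ is good too. If a good complete multipartite graph has attachable part sizes, then their sum is attachable: add $v$ new points and apply (G1).

Both $K_{N+1}[v]$ and $K_{N+1}[v-1]$ are good by (G2). In the first, fill every part but one with a $K_v$. This shows that $Nv$ is attachable. In the second, add one new point, and put a $K_v$ on this point together with each part but one. This shows that $N(v-1)$ is attachable.

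For $s,t\ge w$, the graphs $K_t[Nv]$ and $K_s[N(v-1)]$ are good by Lemma~\ref{modulus} and (G2). So $Nvt$ and $N(v-1)s$ are attachable. Now apply (G3) with $v$ parts of size $Nvt$ and one of size $N(v-1)s$. We find that
\[
N\big(v^2t+(v-1)s\big)
\]
is attachable for $w\le s<w+v^2$ and all large $t$. Since $v^2$ and $v-1$ are coprime, every large multiple of $N$ has this form.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
It suffices to treat one residue class modulo $N$ that contains an admissible $k\ge w+2$. Let $\lambda$ be the index of the complete design on $K_k$. Add $j$ copies of this design to the combination given by Lemma~\ref{signed}. Tight arcs are then covered $j\lambda+1$ times, and other arcs at most $j(\lambda-1)+O(1)$ times. For large $j$ all coefficients are nonnegative, so we have a design of index $j\lambda+1$.

Hence $K_k$ has a design of index $p$ for some prime $p\equiv1\pmod{Nw(w-1)\lambda}$. Let $f=p^e$ with $e$ large and odd. Then $K_k[f]$ is good by Lemma~\ref{trace}. Since $\lambda_0$ divides $\lambda$, the graph $K_f$ is good by Lemma~\ref{norm}. So $K_{kf}$ is good by (G1). As $kf\equiv k\pmod N$, Lemma~\ref{period} finishes the proof.
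\end{proof}

\section{Exactness of Johnson-Type Bounds for Constant-Composition Codes}\label{sec:ccc}

Here $W=\{\w\}$. Every word has edge vector $\rho\one$, so (A2) holds whenever $\rho$ divides $n(n-1)$. It remains to check (A1).

\subsection{When Distance $d=2w-2$}

The tight colors are $1,\ldots,s$, where $s$ is the number of symbols $i$ with $w_i=w_1$. In a tight color $c$, a position with symbol $c$ has outdegree $w-1$ and indegree $w_1-1$. Any other position of the support has outdegree $0$ and indegree $w_1$.

Suppose that $w_1(w-1)/\gcd(w_1,w)$ divides $n-1$. Then $r=(n-1)/(w-1)$ and $R=rw/w_1$ are integers. We have $R\ge sr$, with equality if all colors are tight. Add up $R$ degree vectors: $r$ for each of the symbols $1,\ldots,s$, and the remaining $R-sr$ for other symbols. In each tight color, the total outdegree is $r(w-1)=n-1$ and the total indegree is $Rw_1-r=n-1$. So (A1) holds, and Theorem~\ref{main} gives the first formula.

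\begin{proposition}\label{p:ccc1}
For fixed $\w$, we have
\[
A_q(n,2w-2,\w)=\frac{n(n-1)}{w_1(w-1)}
\]
for all large $n$ such that $w_1(w-1)$ divides $n(n-1)$ and $w_1(w-1)/\gcd(w_1,w)$ divides $n-1$.
\end{proposition}

\subsection{When Distance $d=2w-3$}

The degree vectors of one word add up to $\rho(\one,\one)$. So both (A1) and (A2) hold if $\rho$ divides $n-1$.

\begin{proposition}\label{p:ccc2}
Fix $\w$. Let $\rho=w_1(w_1-1)$ if $w_1>w_2$, and $\rho=w_1^2$ otherwise. Then
\[
A_q(n,2w-3,\w)=\frac{n(n-1)}{\rho}
\]
for all large $n\equiv1\pmod\rho$.
\end{proposition}

\section{Exactness of Johnson-Type Bounds for $q$-ary Constant-Weight Codes}\label{sec:cwc}

Here $W$ contains all compositions of weight $w$, and all colors are tight.

\subsection{When Distance $d=2w-2$}

Suppose that $r=(n-1)/(w-1)$ and $b=(q-1)nr/w$ are integers. A word whose nonzero symbols all equal $i$ has degree vector $(w-1)(\be_i,\be_i)$ at each position of its support. This gives (A1). Next, fill the $bw=(q-1)nr$ nonzero positions of $b$ words in any way that uses each symbol $nr$ times. Each color then occurs on $nr(w-1)=n(n-1)$ arcs, which gives (A2).

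\begin{proposition}\label{p:cwc1}
For fixed $q$ and $w$, we have
\[
A_q(n,2w-2,w)=\frac{(q-1)n(n-1)}{w(w-1)}
\]
for all large $n$ such that this number is an integer and $w-1$ divides $n-1$.
\end{proposition}

\subsection{When Distance $d=2w-3$}

Suppose that $r=(q-1)(n-1)/(w-1)$ and $b=(q-1)nr/w$ are integers. For each symbol $i$, take $r$ words with the symbol $i$ in a marked position. Fill their other $r(w-1)=(q-1)(n-1)$ nonzero positions using each symbol $n-1$ times. Over all $i$, the degree vectors of the marked positions add up to $(n-1)(\one,\one)$. This gives (A1).

For (A2), view edge vectors as $(q-1)\times(q-1)$ matrices. They are symmetric with even diagonal. Take $b$ words that use each symbol $nr$ times in total. The sum of their edge vectors has all row sums equal to $(q-1)n(n-1)$. Its difference $D$ from $n(n-1)\one$ is thus symmetric, with even diagonal and zero row sums.

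For $i,j\ge2$, let $\delta_i$ be the $i$th unit column vector minus the first, and put $B_{ij}=\delta_i\delta_j^T+\delta_j\delta_i^T$. A symmetric matrix with zero row sums is determined by its entries outside the first row and column, so
\[
D=\sum_{2\le i<j}D_{ij}B_{ij}+\sum_{i\ge2}\frac{D_{ii}}2B_{ii}.
\]
Finally, $B_{ij}=\mu(\su^{ij})-\mu(\su^{i1})-\mu(\su^{1j})+\mu(\su^{11})$, where $\su^{ij}$ is the word $(i,j,1,\ldots,1)$ on $[w]$. Hence (A2) holds.

\begin{proposition}\label{p:cwc2}
For fixed $q$ and $w$, we have
\[
A_q(n,2w-3,w)=\frac{(q-1)^2n(n-1)}{w(w-1)}
\]
for all large $n$ such that this number is an integer and $w-1$ divides $(q-1)(n-1)$.
\end{proposition}

\section{Exactness of Johnson-Type Bounds for Multiply Constant-Weight Codes}\label{sec:mcwc}

Let $m,w\ge2$, and let $n\equiv1\pmod{w^2}$ be large. Apply Proposition~\ref{p:ccc2} to the composition $[w,\ldots,w]$ with $m$ entries. We get $n(n-1)/w^2$ codewords, any two of which agree in at most one nonzero position. Replace each codeword $\su$ by the array that has a $1$ in cell $(i,x)$ exactly when $\su_x=i$. Every row has weight $w$, and two arrays have at most one $1$ in common. This code attains \eqref{mcwc}.

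\begin{proposition}\label{p:mcwc}
For fixed $m,w\ge2$, we have
\[
M(m,n,2mw-2,w)=\frac{n(n-1)}{w^2}
\]
for all large $n\equiv1\pmod{w^2}$.
\end{proposition}

The hypothesis $m,w\ge2$ is not written out in \cite{C}, but the formula fails without it. For $m=1$ and $w\ge2$, Proposition~\ref{p:cwc1} with $q=2$ gives larger codes. For $w=1$ and large $n$, the true value is $n$ if $m=1$, and it is $n^2$ if $m\ge2$, by (F3) and \eqref{mcwc}.

\section{Conclusion}

We have derived the five formulas of \cite{C} from two lifts over a finite field, one lemma on integer solutions, and two recursions with transversal designs. For $q=2$, Proposition~\ref{p:cwc1} is Wilson's theorem on block designs of index one, so the argument also contains a proof of that theorem.

The lengths at which the proof takes effect are very large, and we have not tried to reduce them. The conjecture of \cite{C}, that the rounded Johnson-type bounds are within an additive constant of the truth for all lengths, is not addressed here.

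\end{document}
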